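\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{erem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\def\mZ{\mathbb Z}
\def\fab{\mathsf{fab}}
\def\bR{\mathbf R}
\def\bA{\mathbf A}
\def\kM{\mathcal M}
\def\Si{\Sigma}
\def\ol{\overline}

\title{On the wildness of cubic functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}.
We give a short self-contained proof of Drozd's theorem that the
classification of cubic functors on free abelian groups is wild. The
required functors are built from the first three tensor powers, by means of
the congruences $m\equiv m^2\equiv m^3\pmod 2$. No description of cubic
functors by generators and relations is used. The same proof gives wildness
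at any prime $p$ for functors of degree at most $2p-1$.

\tableofcontents

\section*{Introduction}

Polynomial functors go back to Eilenberg and MacLane \cite{em}. On free
abelian groups, the finitely generated quadratic functors were classified by
Drozd \cite{qu}. In \cite{cub} he showed that the next case is \emph{wild}:
a classification of cubic functors would contain that of $n$-tuples of
matrices over $\mZ/2$ up to simultaneous conjugation, for every $n$. This
theorem is our subject. The classifications of special classes of cubic
functors, also given in \cite{cub}, are not considered here.

Drozd's proof starts from the theorem of Baues, Dreckmann, Franjou and
Pirashvili \cite{bdfp}, which identifies cubic functors with modules over a
category $\bA$ having three objects, six generating morphisms and twelve
relations. From these relations he computes the endomorphism ring $\bA(1,1)$
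of the first object. He then maps this ring to a free algebra over $\mZ/4$
and induces the resulting modules up to $\bA$.

We show that neither the theorem of \cite{bdfp} nor the computation of
$\bA(1,1)$ is needed. It is enough to take the group spanned by the elements
$(a,\,a\otimes a,\,a\otimes a\otimes a)$. This is a cubic functor because
the tensor powers involved are, and its value on $\mZ$ is by definition a
subring of $\mZ^3$. Its modules give cubic functors by a tensor product
(Section~\ref{sec1}), and a linear formula on $\mZ^3$ provides enough such
modules (Section~\ref{sec2}). These two sections contain the whole proof of
wildness and quote no earlier result.

The idea of inducing from the value on $\mZ$, and of letting two arbitrary
operators act through their doubles modulo $4$, is Drozd's. The passage from
$n$ operators to two is a variant of a classical device (cf.~\cite{gp,cub}).
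The functor just described is a concrete model of a Passi functor
(cf.~\cite{pa}; for the relation of such functors to strict polynomial ones,
see \cite{xa}). Our contribution is to see that this model makes the
structure theory unnecessary. In Section~\ref{sec3} we check that our
functors are freely generated by their values on $\mZ$, as are those of
\cite{cub}. In Section~\ref{sec4} we replace $2$ by an arbitrary prime.

\section{Generalities}
\label{sec1}

Let $\fab$ be the category of free abelian groups of finite rank. We consider
functors $F$ from $\fab$ to abelian groups, or to modules over a ring, that
take zero maps to zero maps. Given a decomposition
$A=A_1\oplus\dots\oplus A_r$ and a subset $S\subseteq\{1,\dots,r\}$, let
$e_S\in\End A$ be the projection onto $\bigoplus_{i\in S}A_i$. The functor
$F$ has \emph{degree at most $d$} if
\begin{equation}\label{deg}
 \sum_{S}(-1)^{r-|S|}F(e_S)=0
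\end{equation}
for all such decompositions with $r>d$. (The left side is the projection onto
the $r$-th cross-effect.) Functors of degree at most $3$ are called
\emph{cubic}.

Condition \eqref{deg} is inherited by direct sums, subfunctors and quotients,
and by the tensor product with a fixed group. It holds for
$A\mapsto A^{\otimes k}$ when $r>k$. Indeed, $e_S^{\otimes k}$ is the sum of
the maps $e_{\{i_1\}}\otimes\dots\otimes e_{\{i_k\}}$ with
$i_1,\dots,i_k\in S$, and each of these cancels in \eqref{deg}, because
$\{i_1,\dots,i_k\}$ is a proper subset of $\{1,\dots,r\}$.

For $a\in A$ put
\[
 [a]=(a,\ a\otimes a,\ a\otimes a\otimes a)\in
 A\oplus A^{\otimes2}\oplus A^{\otimes3},
\]
and let $D(A)$ be the subgroup generated by all $[a]$. Thus $D$ is a cubic
functor with finitely generated values. The group $\bR=D(\mZ)$ is spanned by
the triples $[m]=(m,m^2,m^3)$, so it is a subring of $\mZ^3$.
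Componentwise multiplication gives $[a][m]=[ma]$, which makes $D(A)$ an
$\bR$-module, naturally in $A$. For an $\bR$-module $V$ define
\[
 F_V(A)=D(A)\otimes_\bR V .
\]

\begin{prop}\label{full}
The functor $F_V$ is cubic, $F_V(\mZ)=V$, and evaluation at $\mZ$ is a
bijection $\Hom(F_V,F_{V'})\to\Hom_\bR(V,V')$.
\end{prop}

\begin{proof}
The functor $F_V$ is a quotient of $D\otimes_\mZ V$, hence cubic. On
$F_V(\mZ)=\bR\otimes_\bR V=V$, the map $F_V(m)$ is multiplication by $[m]$.
So $\tau_\mZ$ is $\bR$-linear for every morphism $\tau:F_V\to F_{V'}$.
Regard $a\in A$ as a map $\mZ\to A$. Then $[a]\otimes v=F_V(a)v$, and
naturality forces $\tau=1\otimes\tau_\mZ$. Conversely, every $\bR$-linear map
$f$ gives a morphism $1\otimes f$.
\end{proof}

\section{Wildness}
\label{sec2}

We first turn an arbitrary pair of operators into an $\bR$-module. Since
$m\equiv m^2\equiv m^3\pmod2$, every element of $\bR$ has the form
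$(u,u+s,u+t)$ with $s$ and $t$ even.

\begin{prop}\label{pair}
Let $X,Y$ be any endomorphisms of a $\mZ/4$-module $V$. The rule
\begin{equation}\label{act}
 (u,\,u+s,\,u+t)\longmapsto u+sX+tY
\end{equation}
makes $V$ an $\bR$-module. An additive map between two such modules is
$\bR$-linear if and only if it commutes with $2X$ and $2Y$.
\end{prop}

\begin{proof}
The rule is additive and preserves $1$. A product of two even numbers
vanishes modulo $4$, so
\[
 (u+sX+tY)(u'+s'X+t'Y)=uu'+(us'+u's)X+(ut'+u't)Y .
\]
For the same reason, the right side is the image of the product of the two
triples. Thus \eqref{act} is a ring homomorphism. Its image is spanned by
$1,2X,2Y$, because $s,t$ are even and $\bR$ contains the elements
$[1]+[-1]=(0,2,0)$ and $[3]-3[2]+3[1]=(0,0,6)$, which act as $2X$ and $2Y$.
\end{proof}

Next we encode $n$ operators in two. Fix $n\ge1$ and let
$\Si=\mZ/4\langle x_1,\dots,x_n\rangle$ be the free associative algebra. For
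a left $\Si$-module $W$, let $\iota_0,\dots,\iota_n:W\to W^{n+1}$ be the
coordinate embeddings. Define operators $X,Y$ on $W^{n+1}$ by
\begin{equation}\label{XY}
 X\iota_0=0,\quad X\iota_i=\iota_{i-1},\qquad
 Y\iota_0=\iota_n,\quad Y\iota_i=\iota_0x_i\qquad(1\le i\le n).
\end{equation}

\begin{prop}\label{two}
The additive maps $f:W^{n+1}\to (W')^{n+1}$ commuting with $X$ and $Y$ are
exactly the diagonal maps $g\oplus\dots\oplus g$ with $g\in\Hom_\Si(W,W')$.
\end{prop}

\begin{proof}
Such diagonal maps commute with $X$ and $Y$. Conversely, $f$ takes
$\Ker X=\iota_0W$ into $\iota_0W'$, so $f\iota_0=\iota_0g$ for an additive
map $g$. Since $\iota_i=X^{n-i}Y\iota_0$, we get $f\iota_i=\iota_ig$ for all
$i$. Finally, $fY\iota_i=Yf\iota_i$ for $i\ge1$ reads
$\iota_0gx_i=\iota_0x_ig$.
\end{proof}

By \eqref{act} and \eqref{XY}, every $W^{n+1}$ is an $\bR$-module. In
particular, $\Si^{n+1}$ is an $\bR$-$\Si$-bimodule. Therefore
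\[
 \kM(A)=D(A)\otimes_\bR\Si^{n+1}
\]
is a cubic functor with values in finitely generated right $\Si$-modules. It
has the properties required in \cite[Corollary~2.3]{cub}.

\begin{theorem}[Drozd]\label{wild}
Let $L,L'$ be $\Si$-modules that are free over $\mZ/4$. Then
\begin{enumerate}
\item $\kM\otimes_\Si L\simeq\kM\otimes_\Si L'$ if and only if
 $L/2L\simeq L'/2L'$ as $\Si$-modules;
\item $\kM\otimes_\Si L$ is indecomposable if and only if the $\Si$-module
 $L/2L$ is indecomposable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let a bar denote reduction modulo $2$. We have
$\kM\otimes_\Si L=F_{L^{n+1}}$. By Propositions~\ref{full} and~\ref{pair},
the morphisms $\kM\otimes_\Si L\to\kM\otimes_\Si L'$ are the additive maps
$f:L^{n+1}\to(L')^{n+1}$ such that
\[
 2(fX-Xf)=2(fY-Yf)=0 .
\]
As $L'$ is free over $\mZ/4$, this says that $\ol f$ commutes with $X$ and
$Y$. By Proposition~\ref{two}, it says that $\ol f=g\oplus\dots\oplus g$ for
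a $\Si$-linear map $g$. Setting $\pi(f)=g$, we obtain additive maps
\[
 \pi:\Hom(\kM\otimes_\Si L,\,\kM\otimes_\Si L')\longrightarrow
 \Hom_\Si(\ol L,\ol{L'})
\]
that preserve composition and identities. They are surjective, since $L$ is
free over $\mZ/4$ and so every $g$ lifts to an additive map $L\to L'$.
The composite of two maps killed by $\pi$ is zero, since $2\cdot2=0$.

(1) If $f$ is invertible, so is $\pi(f)$. Conversely, lift mutually inverse
maps between $\ol L$ and $\ol{L'}$ to morphisms $f,f'$. Both $f'f-1$ and
$ff'-1$ have square zero. Hence $f'f$ and $ff'$ are invertible, and so is $f$.

(2) The ring $\End_\Si\ol L$ is the quotient of $\End(\kM\otimes_\Si L)$ by
an ideal $J$ with $J^2=0$. As $J$ contains no non-zero idempotent, an
idempotent other than $0,1$ remains so modulo $J$. Conversely, if
$h=f^2-f\in J$, then $e=3f^2-2f^3$ satisfies $e\equiv f\pmod J$ and
$e^2-e=h^2(4h-3)=0$. So one ring has exactly two idempotents if and only if
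the other does.
\end{proof}

Every $n$-tuple of square matrices over $\mZ/2$ lifts to $\mZ/4$, and so
defines a module $L$ as in the theorem. The functor $\kM\otimes_\Si L$ then
takes values in finite abelian groups, and determines the tuple up to
conjugation. Thus the classification of cubic functors is wild.

\begin{erem}
For $L\ne0$ the degree of $F=\kM\otimes_\Si L$ is exactly $3$. Otherwise
\eqref{deg} would hold for $\mZ^3=\mZ\oplus\mZ\oplus\mZ$. Composing with the
diagonal and the sum maps would give $F(3)-3F(2)+3F(1)=0$ on $F(\mZ)$. But
this operator is $2Y\ne0$.
\end{erem}

\section{Freely generated functors}
\label{sec3}

Drozd also observes that wildness occurs already among the cubic functors
freely generated by their values on $\mZ$. The functors $F_V$ are of this
kind.

\begin{prop}
For every cubic functor $G$, the rule $[m]\mapsto G(m)$ makes $G(\mZ)$ an
$\bR$-module, and evaluation at $\mZ$ is a bijection
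$\Hom(F_V,G)\to\Hom_\bR(V,G(\mZ))$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_r\in A=\mZ^k$ with $r\ge4$. Compose \eqref{deg} for $\mZ^r$
with the maps induced by the diagonal $\mZ\to\mZ^r$ and by
$(a_1,\dots,a_r):\mZ^r\to A$. This gives
$\sum_S(-1)^{|S|}G(\sum_{i\in S}a_i)=0$. The cases $r=4,5$ show that all
fourth differences of the function $a\mapsto G(a)\in\Hom(G(\mZ),G(A))$
vanish. As $G(0)=0$, Newton's interpolation formula gives
\[
 G(a)=\sum_{1\le|\alpha|\le3}\binom a\alpha w_\alpha ,
\]
with $w_\alpha$ independent of $a$. Here $\binom a\alpha$ is the product of
the binomial coefficients of the coordinates. It is a rational polynomial of
degree at most $3$ without constant term, hence a rational linear form in
$[a]$. So every integral linear relation among the $[a]$ holds among the
$G(a)$, and $[a]\mapsto G(a)$ extends additively to $D(A)$. For $A=\mZ$ this
gives the module structure. An $\bR$-linear map $f:V\to G(\mZ)$ now extends
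to the morphism $[a]\otimes v\mapsto G(a)f(v)$. The extension is unique, as
in Proposition~\ref{full}.
\end{proof}

In particular, $D$ represents evaluation at $\mZ$. Hence $\bR$ is the ring
$\bA(1,1)$ of \cite{cub}, and $F_V$ is the functor induced there from $V$.

\section{One generalization}
\label{sec4}

Let $p$ be a prime. Zimmermann \cite{zi}, answering a conjecture of
\cite{cub}, described the functors of degree at most $p$ with values in
modules over the $p$-adic integers in terms of a Green order. The argument
of Section~\ref{sec2} gives a degree in which wildness at $p$ must occur. We
do not claim that it is the least one.

\begin{theorem}
Let $\Si=\mZ/p^2\langle x_1,\dots,x_n\rangle$. There is a functor $\kM$ of
degree at most $2p-1$, with values in finitely generated right $\Si$-modules,
for which Theorem~\ref{wild} holds with $2$ and $4$ replaced by $p$ and $p^2$.
\end{theorem}

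\begin{proof}
Define $D$ and $\bR$ by means of
$[a]=(a,a^{\otimes p},a^{\otimes(2p-1)})$. Proposition~\ref{full} holds as
before, with degree at most $2p-1$. Since
$m\equiv m^p\equiv m^{2p-1}\pmod p$, the numbers $s,t$ in \eqref{act} are
divisible by $p$, so \eqref{act} is a ring homomorphism for every
$\mZ/p^2$-module $V$. Modulo $p^2$ we have $[p]\equiv(p,0,0)$ and
$[1+p]\equiv(1+p,1,1-p)$. These elements act as
\[
 p-p(X+Y)\quad\text{and}\quad 1+p-p(X+2Y),
\]
so the image of $\bR$ is spanned by $1,pX,pY$. This is the analogue of
Proposition~\ref{pair}. The proofs of Proposition~\ref{two} and
Theorem~\ref{wild} now apply, with reduction modulo $p$ in place of reduction
modulo $2$.
\end{proof}

\end{document}
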